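\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\H{\mathbb{H}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\sQ{\mathcal{Q}}
\def\SL{{\rm SL}}
\def\ep{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ptfrac}[2]{\left(\tfrac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1 & #2 \\ #3 & #4\end{pmatrix}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Andersen's formula for traces of singular invariants]
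{A short proof of Andersen's formula \\ for traces of singular invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersen expressed the coefficients of the harmonic Maass forms of weight $5/2$ on the full modular group through twisted traces of CM values and cycle integrals.
The hard step is an identity between quadratic Weyl sums and Kloosterman sums, whose known proofs reduce it to prime powers and evaluate Gauss sums case by case.
We give a proof of the full theorem in which this step is a single computation.
A Fourier transform in the discriminant absorbs the genus character, and what remains is the Gauss sum in the transformation law of the Dedekind eta-function.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tau=x+iy$ lie in the upper half-plane $\H$, and write $e(z):=\exp(2\pi iz)$, $q:=e(\tau)$, and $\psi:=\ptfrac{12}{\cdot}$.
The Dedekind eta-function and its multiplier $\ep$ are given by
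\begin{equation} \label{eq:eta}
	\eta(\tau)=\frac12\sum_{j\in\Z}\psi(j)q^{j^2/24}, \qquad
	\eta(\gamma\tau)=\ep(\gamma)\sqrt{c\tau+d}\,\eta(\tau)
	\quad\text{for } \gamma=\smat abcd\in\SL_2(\Z).
\end{equation}
All square roots in this paper are principal.
Ahlgren and Andersen \cite{AA} constructed a basis $\{h_m\}_{m\equiv1(24)}$ for the weak harmonic Maass forms of weight $5/2$ and multiplier $\ep$ on $\SL_2(\Z)$.
In the normalization of \cite{Andersen}, its elements are
\[
	h_m=|m|^{3/2}q^{m/24}-\sum_{n>0}|mn|\,p(m,n)q^{n/24}
\]
for $m<0$, and
\[
	h_m=im^{3/2}\bigl(1-\beta(-my)\bigr)q^{m/24}+\sum_{n>0}mn\,p(m,n)q^{n/24}
	+\sum_{n<0}|mn|\,p(m,n)\beta(|n|y)q^{n/24}
\]
for $m>0$.
Here $n\equiv1\pmod{24}$ and $\beta(y):=\Gamma(-\frac32,\frac{\pi y}6)/\Gamma(-\frac32)$.
These expansions define $p(m,n)$ unless $m$ and $n$ are both negative, in which case we put $p(m,n):=0$.
For $n<0$, the number $|n|^{-1/2}p(1,n)$ counts the partitions of $(1-n)/24$.

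Coefficients in half-integral weight are often traces of modular functions over classes of binary quadratic forms.
Zagier \cite{Zagier} found this for CM values of the $j$-function, and Duke, Imamo\=glu, and T\'oth \cite{DIT} found it for cycle integrals.
Bruinier and Ono \cite{BO:Algebraic} wrote the partition numbers as traces of CM values of a non-holomorphic function on $\Gamma_0(6)$.
Andersen \cite{Andersen} extended their formula to all of the $p(m,n)$.

To state his result, let $\Gamma:=\Gamma_0(6)/\{\pm1\}$.
For $D\equiv1\pmod{24}$, let $\sQ_D^{(1)}$ be the set of integral binary quadratic forms $[6c,b,k]$ of discriminant $D$ with $b\equiv1\pmod{12}$, and with $c>0$ if $D<0$.
Each such form has a CM point $\tau_Q$ if $D<0$ and a geodesic cycle $C_Q$ if $D>0$.
Let $\chi_m$ be the genus character, $P_v(\tau,s)$ the Poincar\'e series \eqref{eq:P}, and $P_{v,Q}(\tau,s)$ its modification \eqref{eq:PQ}, which differs from $P_v(\tau,s)$ only when $D$ is a square.
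The twisted traces are
\begin{equation} \label{eq:trace}
	\Tr_v(m,n):=\sum_{Q\in\Gamma\backslash\sQ_{mn}^{(1)}}\chi_m(Q)\times
	\begin{dcases}
		|mn|^{-1/2}P_v(\tau_Q,2) & \text{if } mn<0,\\
		\frac1{2\pi}\int_{C_Q}\frac{\partial}{\partial s}P_{v,Q}(\tau,s)\Big|_{s=2}\,\frac{d\tau}{Q(\tau,1)} & \text{if } mn>0.
	\end{dcases}
\end{equation}

\begin{theorem} \label{thm:main}
Let $m\equiv n\equiv1\pmod{24}$ with $m$ squarefree, and let $v\geq1$. Then
\begin{equation} \label{eq:main}
	\Tr_v(m,n)=\sum_{d\mid v}d\pfrac m{v/d}\pfrac{12}d\,p(d^2m,n).
\end{equation}
\end{theorem}

Here and below, terms in which the character $\psi$ vanishes are omitted.

\begin{remark}
For $(v,6)=1$ this is the main theorem of \cite{Andersen} (Theorem~2 there); our argument has no use for that restriction.
The case $m=v=1$, $n<0$ is the formula of Bruinier and Ono.
\end{remark}

As in \cite{DIT} and \cite{Andersen}, we compare two series of Bessel functions.
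Write $a':=(a-1)/24$.
The series for $p(m,n)$ involves the Kloosterman sums
\begin{equation} \label{eq:K}
	K(m',n';c):=\frac1{\sqrt i}\sum_{\substack{d\bmod c\\(d,c)=1}}
	\overline{\ep}\mat a*cd\, e\pfrac{am+dn}{24c},
\end{equation}
where the matrix is any element of $\SL_2(\Z)$ with bottom row $(c,d)$.
By Dedekind's formula $\ep(\gamma)=e\bigl(\frac{a+d}{24c}-\frac18-\frac12s(d,c)\bigr)$ for $c>0$, these are the sums defined with Dedekind sums in \cite{AA,Andersen}.
The series for $\Tr_v(m,n)$ involves the Weyl sums
\begin{equation} \label{eq:T}
	T_v(m,n;c):=\sum_{\substack{b\bmod 12c\\ b^2\equiv mn\,(24c)}}
	\psi(b)\,\chi_m\left(\left[6c,b,\tfrac{b^2-mn}{24c}\right]\right)e\pfrac{bv}{12c},
\end{equation}
which equal $\frac12S_v(m,n;24c)$ in the notation of \cite{Andersen}.
The difficulty of Theorem~\ref{thm:main} lies in the following identity, which is \cite[Proposition~6]{Andersen} when $(v,6)=1$.

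\begin{theorem} \label{thm:kloosterman}
With $m,n,v$ as in Theorem~\ref{thm:main}, we have for every $c\geq1$
\begin{equation} \label{eq:identity}
	T_v(m,n;c)=\sum_{u\mid(v,c)}\psi(v/u)\pfrac mu\sqrt{\frac{12u}c}\,
	K\left(\left(\tfrac{v^2}{u^2}m\right)',n';\frac cu\right).
\end{equation}
\end{theorem}

Identities of this type go back to Kohnen \cite[Proposition~5]{Kohnen}; see also \cite{GKZ}.
Andersen follows Kohnen's method.
He takes the Fourier transform in $v$, proves that the result is multiplicative in $c$, and evaluates nested Gauss sums modulo $p^\lambda$.
Odd $p\nmid m$, odd $p\mid m$, and $p=2$ are handled separately, the last in three subcases.
Andersen, Anderson, and Woodall \cite{AAW} generalized the identity to Weil representations and to all $v$, again by transforming in $v$ and treating prime powers by cases.
Recent work adapts their method \cite{Williams} or quotes their result \cite{AKK}.
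A much shorter method, which transforms in $n$ instead, is due to T\'oth \cite{Toth} and was developed by Duke \cite{Duke} and Jenkins \cite{Jenkins}; compare Whiteman's proof \cite{Whiteman} of Selberg's formula, which is the case $m=v=1$ of \eqref{eq:identity}.
As noted in \cite[Section~4]{Andersen}, that method had reached only special cases.

We show that it gives the general case.
The added observation is that $\chi_m(Q)$, written as a sum of Legendre symbols over the projective line, has a very simple Fourier transform in the last coefficient of $Q$.
This transform is a sum over $t\bmod m$, and it merges with the sum over $b\bmod 12c$ into a sum over $b+12ct\bmod 12mc$.
The merged sum is the Gauss sum for $\eta$ at a matrix with lower left entry $mc/u$.
We need no multiplicativity in $c$ and no computations modulo prime powers.
Neither the prime $2$ nor the primes dividing $(m,c)$ require a separate evaluation.

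No result of \cite{Andersen} is used.
Apart from textbook facts, we quote two results which the original proof also quotes: the Fourier expansion \eqref{eq:exact} that comes with the construction of the $h_m$, and the Bessel integral \eqref{eq:bessel}.
Neither involves quadratic forms or genus characters.

Section~\ref{sec:poincare} recalls the Poincar\'e series, and Section~\ref{sec:quadratic} treats quadratic forms and the genus character.
Theorem~\ref{thm:kloosterman} is proved in Section~\ref{sec:kloosterman}.
In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} by the unfolding argument of \cite{DIT,Andersen:Geodesics,Andersen}, arranged to cover negative, non-square, and square discriminants at once.

\section{Poincar\'e series and the functions $P_v(\tau,s)$} \label{sec:poincare}

For $d\mid6$, the Atkin--Lehner coset $\Gamma W_d$ consists of the matrices
\begin{equation} \label{eq:AL}
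	g=\pm\mat{d\alpha}{\beta}{6\kappa}{d\delta}, \qquad
	\alpha,\beta,\kappa,\delta\in\Z, \qquad d\alpha\delta-\tfrac6d\beta\kappa=1.
\end{equation}
Modulo scalars, the four cosets form a group $\Gamma^*$ in which $\Gamma$ is normal, and $\mu(g):=\mu(d)$ is a character of $\Gamma^*$.
Let $\Gamma_\infty$ be the subgroup of integer translations.
Fix $v\geq1$, and for $\re s>1$ put
\begin{equation} \label{eq:seed}
	f_s(\tau):=A(s)\sqrt{vy}\,I_{s-1/2}(2\pi vy)\,e(-vx), \qquad
	A(s):=4\sqrt\pi\,\frac{\Gamma(\frac{s+1}2)}{\Gamma(\frac s2)},
\end{equation}
and
\begin{equation} \label{eq:P}
	P_v(\tau,s):=\sum_{g\in\Gamma_\infty\backslash\Gamma^*}\mu(g)f_s(g\tau).
\end{equation}
This is the series of \cite[Section~2]{Andersen}, where $f_s$ is written as
\[
	\frac{2^s\,\Gamma(\frac{s+1}2)^2}{\pi\,\Gamma(2s)}\,M_{0,s-1/2}(4\pi vy)\,e(-vx).
\]
The two expressions agree by $M_{0,\nu}(2z)=2^{2\nu+1/2}\Gamma(\nu+1)\sqrt z\,I_\nu(z)$ and the duplication formula.
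For bounded $y$ we have $f_s(\tau)\ll y^{\re s}$, locally uniformly in $s$.
By comparison with the Eisenstein series, \eqref{eq:P} converges absolutely and locally uniformly, so it may be differentiated termwise in $s$.

\begin{remark}
The function $P_v(\tau,2)$ is also described in \cite{Andersen} as $\frac1{4\pi v}\bigl(2i\frac{\partial}{\partial\tau}-\frac2y\bigr)F_v$, where $F_v=q^{-v}+O(1)$ is weakly holomorphic of weight $-2$ and character $\mu$ on $\Gamma^*$.
To see that the descriptions agree, note that both functions transform by $\mu$ under $\Gamma^*$, satisfy $y^2(U_{xx}+U_{yy})=2U$, and equal $(1-\frac1{2\pi vy})q^{-v}+O(1/y)$ as $y\to\infty$.
Since $\Gamma^*$ is transitive on the cusps, their difference tends to $0$ at every cusp, and it vanishes by the maximum principle.
\end{remark}

\section{Binary quadratic forms and the genus character} \label{sec:quadratic}

From now on $m\equiv1\pmod{24}$ is squarefree, of either sign.
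By quadratic reciprocity, $\ptfrac m\cdot=\ptfrac{\cdot}{|m|}$.
This character is primitive modulo $|m|$, and its values at $2$, $3$, $-1$ are $1$, $1$, $\sgn m$.
Gauss's evaluation of its Gauss sum (see \cite[Chapter~1]{BEW}) reads, for either sign of $m$,
\begin{equation} \label{eq:gauss}
	\frac1{|m|}\sum_{k\bmod m}\pfrac mk e\pfrac{dk}m=\frac1{\sqrt m}\pfrac md \qquad (d\in\Z).
\end{equation}

\subsection{The genus character}
Let $Q=[a,b,k]=aX^2+bXY+kY^2$ be an integral form.
If $m\mid\disc Q$ and $(a,b,k,m)=1$, then $\chi_m(Q):=\ptfrac mr$, where $r$ is any value of $Q$ coprime to $m$.
For every other $Q$, including those with $m\nmid\disc Q$, we put $\chi_m(Q):=0$.

\begin{lemma} \label{lem:genus}
For every integral form $Q$ we have
\begin{equation} \label{eq:average}
	\chi_m(Q)=\prod_{p\mid m}\ \frac1p\sum_{(X:Y)\in\P^1(\F_p)}\pfrac{Q(X,Y)}p.
\end{equation}
If $a,b,d$ are integers with $(d,m)\mid a$, then
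\begin{equation} \label{eq:genus-transform}
	\sum_{k\bmod m}\chi_m([a,b,k])\,e\pfrac{dk}m
	=\frac1{\sqrt m}\pfrac md\sum_{t\bmod m}e\pfrac{-d(at^2+bt)}m.
\end{equation}
\end{lemma}

\begin{proof}
For $Q=[a,b,k]$, the sum over $\P^1(\F_p)$ is
\begin{equation} \label{eq:line}
	\pfrac ap+\sum_{t\bmod p}\pfrac{at^2+bt+k}p.
\end{equation}
If $p\nmid\disc Q$, then the sum over $t$ has the familiar value $-\ptfrac ap$, so \eqref{eq:line} is zero.
If $p\mid\disc Q$, then $Q\equiv rL^2\pmod p$ for some $r$ and some nonzero linear form $L$.
As $L$ vanishes at exactly one of the $p+1$ points, \eqref{eq:line} equals $p\ptfrac rp$.
This proves \eqref{eq:average}.

Now insert \eqref{eq:line} in \eqref{eq:average} and multiply out.
A term containing some $\ptfrac ap$ contributes nothing to the left side of \eqref{eq:genus-transform}.
Indeed, if $p\mid d$ then $p\mid a$ and the term is zero.
If $p\nmid d$, then $k\mapsto k+m/p$ fixes the term and multiplies $e(dk/m)$ by $e(d/p)\neq1$.
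The one remaining term is $|m|^{-1}\sum_{t\bmod m}\ptfrac m{at^2+bt+k}$.
Replacing $k$ by $k-at^2-bt$ and using \eqref{eq:gauss} gives \eqref{eq:genus-transform}.
\end{proof}

By \eqref{eq:average}, $\chi_m(Q)$ depends only on $Q\bmod m$, is unchanged by any linear substitution which is invertible modulo $m$, and satisfies $\chi_m(rQ)=\ptfrac mr\chi_m(Q)$.

\subsection{The action of $\Gamma^*$}
Let $D=mn$ with $n\equiv1\pmod{24}$, and let $\sQ_D$ be defined like $\sQ_D^{(1)}$ but without the condition on $b\bmod12$.
For $Q=[6c,b,k]\in\sQ_D$ we have $(b,6)=1$, and we put
\[
	\omega(Q):=\psi(b)\chi_m(Q).
\]
The matrix \eqref{eq:AL} acts on $\sQ_D$ by $gQ:=\frac1dQ(d\delta X-\beta Y,-6\kappa X+d\alpha Y)$.
Let $\Gamma_Q$ be the stabilizer of $Q$ in $\Gamma$.

\begin{lemma} \label{lem:orbits}
For $g\in\Gamma^*$ and $Q\in\sQ_D$ we have $\omega(gQ)=\mu(g)\omega(Q)$.
The natural map $\Gamma\backslash\sQ_D^{(1)}\to\Gamma^*\backslash\sQ_D$ is a bijection, and the stabilizer of $Q$ in $\Gamma^*$ is $\Gamma_Q$.
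\end{lemma}

\begin{proof}
We have $\chi_m(gQ)=\chi_m(Q)$, because $g$ is invertible modulo $m$ and $\ptfrac md=1$.
The middle coefficient of $gQ$ is congruent to $\lambda b$ modulo $12$, where
\[
	\lambda=d\alpha\delta+\tfrac6d\beta\kappa=1+\tfrac{12}d\beta\kappa=2d\alpha\delta-1.
\]
Thus $\lambda\equiv1,7,5,11\pmod{12}$ for $d=1,2,3,6$, respectively.
So $\psi(\lambda)=\mu(d)$, and $\Gamma^*/\Gamma$ permutes the four possible classes $b\bmod12$ simply transitively.
All three assertions follow.
\end{proof}

\subsection{Cycles and the functions $P_{v,Q}(\tau,s)$}
If $D<0$, let $S_Q:=\{\tau_Q\}$, where $\tau_Q$ is the root of $Q(\tau,1)$ in $\H$.
If $D>0$, let $S_Q$ be the geodesic joining the roots of $Q$, oriented so that
\begin{equation} \label{eq:arclength}
	\frac{\sqrt D\,d\tau}{Q(\tau,1)}=\frac{|d\tau|}y.
\end{equation}
For $Q=[6c,b,k]$ this means counterclockwise if $c>0$ and clockwise if $c<0$, as in \cite{Andersen}.
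If $c=0$ it means upward for $b>0$ and downward for $b<0$, as $\Gamma$-invariance requires.
In all cases $gS_Q=S_{gQ}$ for $g\in\Gamma^*$, and we put $C_Q:=\Gamma_Q\backslash S_Q$.
The group $\Gamma_Q$ is infinite cyclic if $D$ is a positive non-square, and is trivial otherwise, since $\Gamma$ has no elliptic elements.

Finally, $P_{v,Q}$ is the series \eqref{eq:P} without the terms in which $g$ sends a root of $Q$ to $\infty$:
\begin{equation} \label{eq:PQ}
	P_{v,Q}(\tau,s):=\sum_{\substack{g\in\Gamma_\infty\backslash\Gamma^*\\ (gQ)(1,0)\neq0}}\mu(g)f_s(g\tau).
\end{equation}
Two terms are removed if $D$ is a square, and none otherwise.

\section{Kloosterman sums and the proof of Theorem~\ref{thm:kloosterman}} \label{sec:kloosterman}

We need two classical properties of $\ep$.
The first expresses it as a Gauss sum (compare \cite{Fischer}).
The second says, for $m>0$, that $\eta(m\tau)/\eta(\tau)$ has character $\ptfrac m\cdot$ on $\Gamma_0(m)$.

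\begin{lemma} \label{lem:eta}
If $\gamma=\smat abcd\in\SL_2(\Z)$ with $c\neq0$, and $\ell\in\Z$, then
\begin{equation} \label{eq:eta-gauss}
	\frac1{12|c|}\sum_{j\bmod12c}\psi(j)\,e\pfrac{2j\ell-dj^2}{24c}
	=\frac{\psi(\ell)\,\overline\ep(\gamma)}{\sqrt{12ic}}\,e\pfrac{a\ell^2}{24c}.
\end{equation}
If $a,b,c,d$ are integers with $ad-mbc=1$ and $c,d>0$, then
\begin{equation} \label{eq:eta-level}
	\ep\mat ab{mc}d=\pfrac md\,\ep\mat a{mb}cd.
\end{equation}
\end{lemma}

\begin{proof}
Let $G(\ell)$ be the left side of \eqref{eq:eta-gauss}.
For $z\in\H$, Poisson summation gives
\[
	2\eta\left(z-\frac dc\right)=\sum_{j\in\Z}\psi(j)\,e\pfrac{-dj^2}{24c}e\pfrac{j^2z}{24}
	=\sqrt{\frac{12i}z}\,\sum_{\ell\in\Z}G(\ell)\,e\pfrac{-\ell^2}{24c^2z}.
\]
Since $\gamma(z-d/c)=a/c-1/(c^2z)$, by \eqref{eq:eta} the same quantity equals
\[
	\frac{\overline\ep(\gamma)}{\sqrt{cz}}\sum_{\ell\in\Z}\psi(\ell)\,e\pfrac{a\ell^2}{24c}e\pfrac{-\ell^2}{24c^2z}.
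\]
In both series the coefficients are even in $\ell$, so we may equate them.
As $\sqrt{cz}\sqrt{12i/z}=\sqrt{12ic}$, this gives \eqref{eq:eta-gauss}.

For \eqref{eq:eta-level} we use the standard formula \cite[Chapter~4, Theorem~2]{Knopp}: if $c\neq0$ and $d>0$, then
\[
	\ep\mat abcd=e\pfrac{(a+d)c-bd(c^2-1)}{24}\times
	\begin{cases}
		\ptfrac d{|c|}e\ptfrac{-c}8 & \text{if $c$ is odd},\\[4pt]
		\ptfrac cd e\ptfrac{d-1-cd}8 & \text{if $c$ is even}.
	\end{cases}
\]
The two matrices in \eqref{eq:eta-level} are congruent modulo $24$, so their exponential factors agree.
Their Jacobi symbols differ by the factor $\ptfrac d{|m|}=\ptfrac md$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kloosterman}]
Fix $m$, $v$, and $c$, and let $T(n)$ denote the sum \eqref{eq:T} for an arbitrary integer $n$.
It has period $24c$, and because of the factor $\psi(b)$ it vanishes unless $n\equiv1\pmod{24}$.
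For such $n$, Fourier inversion gives
\begin{equation} \label{eq:inversion}
	T(n)=\sum_{d\bmod c}\widehat T(d)\,e\pfrac{dn}{24c}, \qquad\text{where}\quad
	\widehat T(d):=\frac1c\sum_{r\bmod24c}T(r)\,e\pfrac{-dr}{24c},
\end{equation}
and any representatives $d$ may be used.
Write $u=(c,d)$, $c=uc_0$, and $d=ud_0$.
Since $(c_0,d_0)=1$, we may choose the representatives so that $d_0>0$ and $(d_0,m)=1$.
Then $(d,m)\mid c$.

For fixed $b$, the substitution $r=(b^2-24ck)/m$ matches the classes $r\bmod24c$ with $mr\equiv b^2\pmod{24c}$ and the classes $k\bmod m$ with $m\mid b^2-24ck$.
For all other $k$ we have $\chi_m([6c,b,k])=0$.
Hence, using \eqref{eq:genus-transform},
\begin{align}
	\widehat T(d)
	&=\frac1c\sum_{b\bmod12c}\psi(b)\,e\left(\frac{bv}{12c}-\frac{db^2}{24mc}\right)
	\sum_{k\bmod m}\chi_m([6c,b,k])\,e\pfrac{dk}m \notag\\
	&=\frac1{c\sqrt m}\pfrac md\sum_{b\bmod12c}\ \sum_{t\bmod m}\psi(b)\,
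	e\left(\frac{bv}{12c}-\frac{d(b+12ct)^2}{24mc}\right) \notag\\
	&=\frac1{c\sqrt m}\pfrac md\sum_{j\bmod12mc}\psi(j)\,
	e\left(\frac{jv}{12c}-\frac{d_0j^2}{24mc_0}\right). \label{eq:merged}
\end{align}
The symbol $\ptfrac md$ vanishes unless $(u,m)=1$, and the shift $j\mapsto j+12mc_0$ multiplies the last sum by $e(mv/u)$.
So $\widehat T(d)=0$ unless $u\mid v$.

Suppose that $v=uw$, and choose integers $a,b_0$ with $ad_0-mb_0c_0=1$.
The sum in \eqref{eq:merged} is $12|m|c$ times the left side of \eqref{eq:eta-gauss} for the matrix $\smat a{b_0}{mc_0}{d_0}$ and $\ell=mw$.
We apply both parts of Lemma~\ref{lem:eta}, noting that $\psi(mw)=\psi(w)$, that $\ptfrac md\ptfrac m{d_0}=\ptfrac mu$, and that $\sqrt m\sqrt{12imc_0}=|m|\sqrt{12ic_0}$ for either sign of $m$.
The result is
\[
	\widehat T(d)=\psi(w)\pfrac mu\sqrt{\frac{12}{c_0}}\cdot\frac1{\sqrt i}\,
	\overline\ep\mat a{mb_0}{c_0}{d_0}\,e\pfrac{amw^2}{24c_0}.
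\]
Insert this in \eqref{eq:inversion}.
For each $u\mid(v,c)$, the integer $d_0$ runs over the reduced classes modulo $c_0$, and by \eqref{eq:K} we obtain the term of \eqref{eq:identity} indexed by $u$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Let $D=mn$, and put
\[
	B(t):=
	\begin{dcases}
		2\pi I_{3/2}(t) & \text{if } D<0,\\
		4\,\frac{\partial}{\partial s}J_{s-1/2}(t)\Big|_{s=2} & \text{if } D>0.
	\end{dcases}
\]
The $h_m$ are constructed in \cite{AA} from Poincar\'e series, and Propositions~8 and~11 there give their Fourier expansions.
In the present normalization, these state that for any $m\equiv n\equiv1\pmod{24}$ which are not both negative (with $m$ not necessarily squarefree),
\begin{equation} \label{eq:exact}
	p(m,n)=|mn|^{-1/4}\sum_{c>0}\frac{K(m',n';c)}c\,B\pfrac{\pi\sqrt{|mn|}}{6c}.
\end{equation}
The series converges absolutely by the trivial bound $|K|\leq c$.
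The traces have a similar expansion.

\begin{proposition} \label{prop:unfold}
Let $m,n,v$ be as in Theorem~\ref{thm:main}.
If $m$ and $n$ are both negative, then $\Tr_v(m,n)=0$.
Otherwise
\begin{equation} \label{eq:trace-series}
	\Tr_v(m,n)=|D|^{-1/4}\sum_{c>0}\sqrt{\frac v{12c}}\;T_v(m,n;c)\,B\pfrac{\pi v\sqrt{|D|}}{6c}.
\end{equation}
\end{proposition}

\begin{proof}
If $D<0$, let $f:=f_2$ and let $d\nu$ be the unit mass on $S_Q$.
If $D>0$, let $f:=\frac{\partial}{\partial s}f_s|_{s=2}$ and $d\nu:=|d\tau|/(2\pi y)$.
By \eqref{eq:arclength}, \eqref{eq:PQ}, and Lemma~\ref{lem:orbits}, the definition \eqref{eq:trace} reads in every case
\[
	\sqrt{|D|}\,\Tr_v(m,n)=\sum_{Q\in\Gamma^*\backslash\sQ_D}\ \int_{\Gamma_Q\backslash S_Q}\
	\sum_{\substack{g\in\Gamma_\infty\backslash\Gamma^*\\ (gQ)(1,0)\neq0}}\omega(gQ)f(g\tau)\,d\nu.
\]
No nontrivial translation fixes a form in $\sQ_D$, so $\Gamma_Q$ acts freely on $\Gamma_\infty\backslash\Gamma^*$.
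The terms in one double coset $\Gamma_\infty g\Gamma_Q$ therefore combine to $\omega(gQ)\int_{S_{gQ}}f\,d\nu$.
As $Q$ and the double coset vary, $gQ$ runs once over the $\Gamma_\infty$-classes in $\sQ_D$ with nonzero first coefficient.
Writing $Q_{c,b}:=[6c,b,\frac{b^2-D}{24c}]$, we obtain
\begin{equation} \label{eq:unfolded}
	\sqrt{|D|}\,\Tr_v(m,n)=\sum_c\sum_{\substack{b\bmod12c\\ b^2\equiv D\,(24c)}}
	\omega(Q_{c,b})\int_{S_{Q_{c,b}}}f\,d\nu,
\end{equation}
where $c$ runs over the positive integers if $D<0$ and over the nonzero integers if $D>0$.

Put $\rho:=\sqrt{|D|}/(12|c|)$ and $t:=2\pi v\rho$.
The set $S_{Q_{c,b}}$ is the point $-\frac b{12c}+i\rho$ if $D<0$.
If $D>0$ it is the semicircle $-\frac b{12c}+\rho e^{i\theta}$, $0<\theta<\pi$, on which $d\nu=d\theta/(2\pi\sin\theta)$.
For bounded $y$ we have $f\ll y^{3/2}$, by Cauchy's estimate on the circle $|s-2|=\frac12$.
So the integral of $|f|$ over $S_{Q_{c,b}}$ is $O(|c|^{-3/2})$.
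Since $D\neq0$ is fixed, the congruence for $b$ has $O_\epsilon(|c|^\epsilon)$ solutions.
Thus \eqref{eq:unfolded} converges absolutely, even with $|f|$ in place of $f$.
This justifies the unfolding, and shows that the integrals in \eqref{eq:trace} converge when $D$ is a square.

If $D<0$, then since $A(2)=2\pi$ the integral in \eqref{eq:unfolded} equals $\sqrt{v\rho}\,e\ptfrac{bv}{12c}B(t)$, which gives \eqref{eq:trace-series}.

If $D>0$, we use \cite[Lemma~9]{DIT}: for $\re s>0$ and $t>0$,
\begin{equation} \label{eq:bessel}
	\int_0^\pi\cos(t\cos\theta)\,I_{s-1/2}(t\sin\theta)\,\frac{d\theta}{\sqrt{\sin\theta}}
	=2^{s-1}\frac{\Gamma(s/2)^2}{\Gamma(s)}\,J_{s-1/2}(t).
\end{equation}
The constant on the right is $4\pi/A(s)$ by the duplication formula.
By the symmetry $\theta\mapsto\pi-\theta$, we may replace $\cos(t\cos\theta)$ with $e^{-it\cos\theta}$.
Hence
\[
	\int_{S_{Q_{c,b}}}f_s\,d\nu=2\sqrt{v\rho}\;e\pfrac{bv}{12c}J_{s-1/2}(t).
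\]
Differentiating at $s=2$, we find that the integral in \eqref{eq:unfolded} equals $\frac12\sqrt{v\rho}\,e\ptfrac{bv}{12c}B(t)$.
The forms $Q_{c,b}$ and $Q_{-c,-b}=-Q_{c,b}$ give the same integral, and $\omega(-Q)=\sgn(m)\,\omega(Q)$.
So the terms with $c<0$ cancel those with $c>0$ if $m<0$, and double them if $m>0$.
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m$ and $n$ are both negative, then both sides of \eqref{eq:main} vanish.
Otherwise, insert \eqref{eq:identity} in \eqref{eq:trace-series} and write $v=ud$ and $c=uc_0$.
Since $\sqrt{v/(12c)}\,\sqrt{12u/c}=\sqrt d/c_0$, we obtain
\[
	\Tr_v(m,n)=\sum_{d\mid v}d\pfrac m{v/d}\psi(d)\;|d^2mn|^{-1/4}
	\sum_{c_0>0}\frac{K((d^2m)',n';c_0)}{c_0}\,B\pfrac{\pi\sqrt{|d^2mn|}}{6c_0}.
\]
By \eqref{eq:exact}, this is \eqref{eq:main}.
\end{proof}

\end{document}
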